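\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

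\begin{document}
\title{Effective morphisms and local torus quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Lorenzo and Inchiostro state that a smooth stack whose morphism to a separated good moduli space is effective must be the quotient of a Deligne--Mumford stack by a split torus. We show by an example that this is false. We then give a short proof of a corrected criterion, valid also for singular stacks: effectivity is equivalent to the existence of such a presentation Nisnevich locally on the good moduli space.
\end{abstract}
\maketitle

\section{Introduction}
A stack with a good moduli space is \'etale locally a quotient stack \cite{AHR20}. Deciding whether it has a global presentation is much harder, and is tied to questions on Brauer groups \cite{EHKV}. A more accessible problem is to recognize \emph{torus quotients}, by which we mean stacks $[\cY/\Gm^n]$ with $\cY$ a separated Deligne--Mumford stack. For this purpose Di Lorenzo and Inchiostro introduced a valuative condition, \emph{effectivity}, recalled in Definition~\ref{def:effective}. Their main theorem \cite[Theorem 1.1]{DI} is the following assertion, over a field of characteristic $0$ containing all roots of unity.
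\begin{itemize}
\item[$(*)$] A smooth stack $\cX$ with a separated good moduli space $X$ is a torus quotient if and only if $\cX\to X$ is effective.
\end{itemize}
We do not prove $(*)$ as stated, because its ``if'' direction is false.

\begin{theorem}[Propositions \ref{prop:ex effective} and \ref{prop:ex not quotient}]\label{thm:counter}
Over every field of characteristic $0$ there is a smooth affine variety $W$ with an action of $G=\Gm^2\rtimes\bZ/2$, all of whose stabilizers are tori, such that the good moduli space morphism $[W/G]\to W/\!\!/G\cong\Gm\times\bA^1$ is effective, but $[W/G]$ is not the quotient of any Deligne--Mumford stack by a split torus.
\end{theorem}

The reason is that effectivity is local on $X$ for the Nisnevich topology, while being a torus quotient is not. Our main result says that this is the only discrepancy. It needs neither smoothness nor roots of unity.

\begin{theorem}[Theorems \ref{thm:easy} and \ref{thm:local}]\label{thm:main}
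Let $\cX$ be an algebraic stack of finite type and with affine diagonal over a field of characteristic $0$. Let $\pi:\cX\to X$ be a good moduli space, with $X$ separated. The following are equivalent:
\begin{enumerate}
\item $\pi$ is effective;
\item for every point $x\in X$, the fiber $\cX_x$ is a torus quotient;
\item every point of $X$ has a Nisnevich neighborhood $X'$ such that $\cX\times_XX'$ is a torus quotient.
\end{enumerate}
\end{theorem}

The proof that (1) implies (3) has three steps. First, effectivity forces every cocharacter of the stabilizer of a closed point of a fiber to be Galois invariant, because a map from $\mathbb{P}^1$ to an affine group is constant. Second, it follows that a faithful vector bundle splits into weight spaces on the residual gerbe. Third, the weight spaces lift to the henselization, and their determinants give the presentation. The first two steps replace the use in \cite{DI} of the Grothendieck--Serre conjecture, of separate computations for $\SL_2$, twisted tori and semidirect products, and of rigidification and Brauer groups.

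For smooth stacks, part of the global statement survives. Write $G_x$ for the stabilizer of the closed point of the geometric fiber over $x$.

\begin{theorem}[Theorem \ref{thm:global}]\label{thm:intro global}
In the setting of Theorem~\ref{thm:main}, assume that $\cX$ is smooth. If $\pi$ is effective, then $\cX$ is a torus quotient over the complement of a closed subset of $X$ of codimension at least $2$. The equivalence $(*)$ holds if $\dim X\le1$, and also if $\dim G_x$ is locally constant on $X$, for instance if $\pi$ is a gerbe.
\end{theorem}

By Theorem~\ref{thm:counter}, the bounds on the codimension and on the dimension are sharp.

The closest earlier work is \cite{DI}. From it we take the strategy for showing that torus quotients are effective, the idea of testing effectivity by regluing trivial torsors over $L[t]_{(t)}$, and the use of generating line bundles and of their extensions on smooth stacks. The Nisnevich local existence of faithful vector bundles, and the lifting of bundles from residual gerbes, are known in greater generality \cite{AHR}; we include the short arguments that we need. Taking determinants of weight spaces is standard for twisted sheaves \cite{Lie}. The example exploits the monodromy of the branches of a nodal curve, a phenomenon familiar in logarithmic geometry; see for instance \cite{ACMUW}.

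In Section~\ref{sec:effective} we show that Nisnevich local torus quotients are effective. This is all that is needed for the counterexample, which occupies Section~\ref{sec:example}. Section~\ref{sec:gerbes} treats effective gerbes over a field, and Section~\ref{sec:presentation} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:intro global}.

\subsection{Conventions}
The ground field $k$ has characteristic $0$, and stacks are noetherian with affine diagonal. Reductive groups may be disconnected. Subscripts denote base change, and DM stands for Deligne--Mumford. Points of an algebraic space $X$ need not be closed. A \emph{Nisnevich neighborhood} of $x\in X$ is an \'etale morphism $X'\to X$ from an affine scheme, with a point $x'$ over $x$ such that $\kappa(x')=\kappa(x)$.

A stack is a torus quotient exactly when it has a morphism with finite diagonal to some $\cB\Gm^n$. As in \cite{DI}, line bundles $L_1,\dots,L_n$ \emph{generate} at a point if the induced homomorphism from its geometric stabilizer to $\Gm^n$ has finite kernel. A vector bundle is \emph{faithful} if all stabilizers act faithfully on its fibers. We use freely that on a regular stack a line bundle on a dense open substack extends: take the double dual of a coherent extension.

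\section{Effective morphisms and descent}\label{sec:effective}

In this section we recall the definition of effectivity and prove that (3) implies (1) in Theorem~\ref{thm:main}.

\subsection{Bug-eyed covers}
We use the following gluing theorem.

\begin{theorem}[{\cite[Theorem B]{Ryd}}]\label{thm:rydh}
Let $S'\to S$ be an \'etale morphism of algebraic stacks which is an isomorphism over the reduced complement of an open substack $U\subseteq S$. Then $S$ is the pushout of $U\leftarrow U\times_SS'\to S'$ in the $2$-category of algebraic stacks.
\end{theorem}

Let $R\subseteq R'$ be an \'etale extension of DVRs, with fraction fields $K\subseteq K'$. Its \emph{local bug-eyed cover} is the pushout
\[P=\spec K\sqcup_{\spec K'}\spec R'.\]
By Theorem~\ref{thm:rydh}, this is the quotient of $\spec R'$ by the \'etale equivalence relation formed by the diagonal together with $\spec(K'\otimes_KK')$. So $P\to\spec R$ is \'etale, it is an isomorphism over $K$, and its closed fiber is the closed point of $\spec R'$.

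\begin{definition}[{\cite[Definition 2.3]{DI}}]\label{def:effective}
A morphism $\cX\to X$ to an algebraic space is \emph{effective} if the following holds for every $R\subseteq R'$ as above, every separated DM gerbe $\cT\to\spec R$, and every morphism $\cT\to X$. Setting $\cP=P\times_R\cT$, each $X$-morphism $\cP\to\cX$ descends along $q:\cP\to\cT$ to an $X$-morphism $\cT\to\cX$.
\end{definition}

In this section only two properties of $q$ will matter:
\begin{itemize}
\item[(a)] $\cP$ and $\cT$ are DM stacks, \'etale over $R$, and $q$ is a representable \'etale surjection which is an isomorphism over $\cU:=\cT_K$;
\item[(b)] the closed fiber of $\cP$ has a single point.
\end{itemize}
Since $q$ is an \'etale cover, a descent of an $X$-morphism is automatically an $X$-morphism.

\begin{lemma}\label{lem:descent}
Assume \textup{(a)}, and let $p_1,p_2$ be the projections of $\cP_2:=\cP\times_\cT\cP$. A morphism $a:\cP\to\cX$ descends to $\cT$ if and only if the identity of $a|_\cU$ extends to an isomorphism $p_1^*a\to p_2^*a$ on $\cP_2$. This can be checked after an \'etale extension of DVRs $R\subseteq R_1$.
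\end{lemma}

\begin{proof}
The generic fiber $\cU$ is schematically dense in each fiber power of $\cP$ over $\cT$, and $\cX$ has separated diagonal. So an extension, if it exists, is unique and satisfies the cocycle condition. It is therefore the same thing as a descent datum for the \'etale cover $q$. Uniqueness also shows that its existence is \'etale local on $\cP_2$.
\end{proof}

\subsection{Local torus quotients are effective}

\begin{theorem}\label{thm:easy}
Let $\cX\to X$ be a morphism to a separated algebraic space. If every point of $X$ has a Nisnevich neighborhood $X'$ such that $\cX_{X'}$ is a torus quotient, then $\cX\to X$ is effective.
\end{theorem}

\begin{proof}
Let $a:\cP\to\cX$ be as in Definition~\ref{def:effective}. Since $\cT$ is a gerbe, $\cT\to X$ factors through $\spec R$. Let $x$ be the image of the closed point, and let $(X',x')$ be a neighborhood of $x$ as in the statement. Then $x'$ gives a rational point of the closed fiber of the \'etale $R$-scheme $\spec R\times_XX'$. The local ring $R_1$ at this point is an \'etale extension of $R$ with the same residue field, so base change to $R_1$ preserves (a) and (b). After this base change, $a$ factors through $\cX_{X'}$. By Lemma~\ref{lem:descent} we may thus assume that there is a morphism $h:\cX\to\cB\Gm^n$ with finite diagonal.

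Every line bundle $L$ on $\cP$ descends to $\cT$. Indeed, extend $L|_\cU$ to a line bundle $M$ on $\cT$. By (b), the trivialization of $L\otimes q^*M^{-1}$ over $\cU$ has a well-defined order $m$ along the closed fiber. A uniformizer $t$ of $R$ has order $1$ there, so multiplying by $t^{-m}$ gives a trivialization over $\cP$.

Hence $ha$ descends, and the identity over $\cU$ extends to an isomorphism $\theta:p_1^*(ha)\to p_2^*(ha)$. The isomorphisms $p_1^*a\to p_2^*a$ lying over $\theta$ are parametrized by a base change of the diagonal of $h$, which is finite over $\cP_2$. The identity is a section of it over $\cU$, and this section extends because $\cP_2$ is normal. We conclude by Lemma~\ref{lem:descent}.
\end{proof}

\section{When there is no global presentation}\label{sec:example}

In this section we prove Theorem~\ref{thm:counter}. Let
\[W=\spec k[u_1,v_1,u_2,v_2,s^{\pm1}]/(s^2-1-u_1v_1-u_2v_2).\]
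This variety is \'etale over $\bA^4$, hence smooth. The torus $T=\Gm^2$ and an involution $\tau$ act on it by
\begin{align*}
(t_1,t_2)\cdot(u_1,v_1,u_2,v_2,s)&=(t_1u_1,\,t_1^{-1}v_1,\,t_2u_2,\,t_2^{-1}v_2,\,s),\\
\tau\cdot(u_1,v_1,u_2,v_2,s)&=(u_2,\,v_2,\,u_1,\,v_1,\,-s).
\end{align*}
We get an action of $G=T\rtimes\langle\tau\rangle$, where $\tau$ exchanges the factors of $T$. Put $\cX=[W/G]$. Elements outside $T$ change the sign of $s$, so each stabilizer is one of $1$, $\Gm\times1$, $1\times\Gm$ and $T$. In particular all stabilizers are reductive, as the conventions of \cite{DI} require. The $T$-fixed points are $p_\pm=(0,0,0,0,\pm1)$.

With $z_i=u_iv_i$, we have
\[X':=W/\!\!/T=\spec k[z_1,z_2,s^{\pm1}]/(s^2-1-z_1-z_2)=\spec k[s^{\pm1},z_1-z_2].\]
The involution changes the sign of both coordinates. So the good moduli space of $\cX$ is
\[X=\spec k[\alpha^{\pm1},\beta],\qquad\alpha=s^2,\quad\beta=s(z_1-z_2),\]
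and $X'\to X$ is an \'etale double cover. The invariant function $z_1z_2$ cuts out the curve $D=\{\beta^2=\alpha(\alpha-1)^2\}$ in $X$. Its node $o=(1,0)$ is the image of $p_\pm$.

\begin{prop}\label{prop:ex effective}
The morphism $\pi:\cX\to X$ is effective.
\end{prop}

\begin{proof}
We check the hypothesis of Theorem~\ref{thm:easy}. Both $[W/T]\to\cX$ and $X'\to X$ are $G/T$-torsors, and $[W/T]\to X'$ is equivariant. So $\cX_{X'}\cong[W/T]$, which is a torus quotient.

Let $x\in D$, and let $x'\in X'$ lie over it. If exactly one of $z_1,z_2$ vanishes at $x'$, then $\tau x'\neq x'$. If both vanish, then $s=\pm1$ at $x'$, and again $\tau x'\ne x'$. So the double cover has two distinct points over $x$, and their residue fields must equal $\kappa(x)$. Thus $X'$ is a Nisnevich neighborhood of every point of $D$.

Where $z_1z_2\ne0$, the map $W\to X'$ is a $T$-torsor, trivialized by $(u_1,u_2)$. So $\pi$ is an isomorphism over $X\smallsetminus D$, and the hypothesis holds there as well.
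\end{proof}

\begin{prop}\label{prop:ex not quotient}
If $U\subseteq X$ is any Zariski open set containing $o$, then $\cX_U$ is not the quotient of a DM stack by a split torus.
\end{prop}

\begin{proof}
A line bundle on $\cX_U$ is a $G$-linearized line bundle $L$ on $W_U$. Let $w_i(p_\pm)$ be the weight of the $i$-th factor of $T$ on the fiber of $L$ at $p_\pm$. Since $\tau$ exchanges both the two factors and the two points,
\[w_2(p_+)=w_1(p_-).\]
The first factor fixes pointwise the surface $\{u_1=v_1=0\}\subseteq W_U$, which contains $p_+$ and $p_-$. This surface is open in the irreducible quadric $s^2-u_2v_2=1$, hence connected. Weights are locally constant along a fixed locus, so
\[w_1(p_-)=w_1(p_+).\]
Therefore the subgroup $\{(t,t^{-1})\}\subseteq T$ acts trivially on the fiber at $p_+$ of every line bundle on $\cX_U$. The total space of any $\Gm^n$-torsor over $\cX_U$ then has a point whose stabilizer contains $\Gm$, so it is not DM.
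\end{proof}

\begin{remark}
The argument of \cite{DI} breaks at Lemma 5.7, the first lemma of \S5.2, which is used for the gluing in Proposition 5.8. Over a local good moduli space, that lemma claims that a generating set over an open subset $U$ can be extended and then completed to a generating set by adding line bundles \emph{that are trivial over $U$}. Consider $[\bA^4/T]$ with the weights above, localized at the origin of $\spec k[z_1,z_2]$, and let $U$ be the punctured spectrum. The single character $t_1t_2$ generates over $U$. The fiber over the origin has codimension $2$, so a line bundle which is trivial over $U$ is trivial. But one line bundle cannot generate at a point with stabilizer $\Gm^2$.
\end{remark}

\section{Cocharacters, split tori and gerbes}\label{sec:gerbes}

In this section we determine the identity component of the inertia of an effective gerbe.

\begin{notation}
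Throughout the section, $F$ is a finitely generated extension of $k$, and $\cG\to\spec F$ is an effective gerbe of finite type with reductive stabilizers.
\end{notation}

\begin{lemma}\label{lem:key}
Let $L/F$ be a finitely generated field extension, let $\xi\in\cG(L)$, and let $G$ be the automorphism group scheme of $\xi$. Then every cocharacter of $G_{\overline L}$ is defined over $L$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a cocharacter, defined over a finite Galois extension $L'/L$. Take $R=L[t]_{(t)}$ and $R'=L'[t]_{(t)}$. Gluing $\xi_{R'}$ to $\xi_K$ by the automorphism $\lambda(t)\in G(K')$ defines a morphism $P\to\cG$. By effectivity it descends to an object $\zeta\in\cG(R)$. This means that there are isomorphisms $a:\xi_{R'}\to\zeta_{R'}$ and $b:\zeta_K\to\xi_K$ with $\lambda(t)=b\circ a$ over $K'$.

Let $\sigma\in\operatorname{Gal}(L'/L)$ and put $\mu=\sigma(\lambda)$. Since $\sigma$ fixes $t$ and $b$,
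\[f(t):=\mu(t)^{-1}\lambda(t)=\sigma(a)^{-1}\circ a\in G(R').\]
So the morphism of schemes $f:\mathbb{G}_{\mathrm{m},L'}\to G_{L'}$ extends across $0$. The same argument, applied to the cocharacter $t\mapsto\lambda(t^{-1})$, shows that $f$ extends across $\infty$. As $G$ is affine, $f$ is constant, equal to $f(1)=1$. Hence $\sigma(\lambda)=\lambda$ for all $\sigma$.
\end{proof}

\begin{prop}\label{prop:gerbe}
Assume that $\cG$ has a faithful vector bundle $E$. Then the identity component $I^0$ of the inertia of $\cG$ is isomorphic, as a group over $\cG$, to $\Gm^r\times\cG$ for some $r$.
\end{prop}

\begin{proof}
\underline{$I^0$ is a torus.} Choose $L$, $\xi$ and $G$ as in Lemma~\ref{lem:key}. After adjoining a variable, we may assume that $L$ is not algebraically closed. Fix a cocharacter $\lambda$ of $G_{\overline L}$, an element $c\in L^\times$, and a function $\varphi\in L[G]$. By the lemma, $g\lambda g^{-1}$ is defined over $L$ for every $g\in G^0(\overline L)$. So the regular function
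\[g\longmapsto\varphi\bigl(g\lambda(c)g^{-1}\bigr)\]
on $G^0_{\overline L}$ takes all its values in $L$. A nonconstant function on an irreducible variety omits only finitely many values, whereas $\overline L\smallsetminus L$ is infinite. So this function is constant. Varying $\varphi$ and $c$, we find that $\lambda$ is central in $G^0_{\overline L}$. Hence a maximal torus of $G^0_{\overline L}$ is central. In a connected reductive group a maximal torus is its own centralizer, so $G^0$ is a torus. Since $\cG_L\cong\cB G$, the group $I^0$ is a torus over $\cG$.

\underline{$I^0$ is split.} Let $N$ be the rank of $E$, and let $V\to\cG$ be its frame bundle. Then $V_L\cong\GL_N/G$ with $G$ reductive, so $V$ is a smooth, geometrically connected, affine $F$-variety. By Lemma~\ref{lem:key} for the field $F(V)$, the torus $I^0_V$ is split at the generic point. A generically split torus over a normal variety is split: it corresponds to a lattice with an action of $\pi_1(V)$ \cite[Exp.~X, Th\'eor\`eme 5.16]{SGA3}, and the absolute Galois group of $F(V)$ surjects onto $\pi_1(V)$.

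Choose an isomorphism $I^0_V\cong\Gm^r\times V$. Its two pullbacks to $V\times_\cG V\cong V\times\GL_N$ differ by a locally constant function to $\GL_r(\bZ)$, which is the identity on the diagonal. As $V\times\GL_N$ is connected, the two pullbacks agree, and the isomorphism descends to $\cG$.
\end{proof}

\begin{remark}
For $\cG=\cB G$, the conclusion says that $G^0$ is a split torus on which $G$ acts trivially by conjugation. This recovers \cite[Theorem 4.6]{DI}.
\end{remark}

\section{From effective to local and global presentations}\label{sec:presentation}

In this section $\pi:\cX\to X$ is as in Theorem~\ref{thm:main}. We first build line bundles over a henselization, and then study when they can be made global.

We use the following standard facts from \cite{Alp}. Good moduli space morphisms are stable under base change and universally closed, and $\pi_*$ is exact on quasi-coherent sheaves and preserves coherence. The space $X$ is of finite type over $k$, and it is normal if $\cX$ is smooth. A stack which is affine over $\cX$ has a good moduli space which is affine over $X$. Finally, the geometric fiber over $x\in X$ has a unique closed point, and its stabilizer $G_x$ is reductive. By Galois descent this point defines a closed substack $\cG_x\subseteq\cX_x$ which is a gerbe over $\kappa(x)$. Every nonempty closed subset of $\cX_x$ contains it.

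We also need the \'etale slice theorem.

\begin{theorem}[{\cite[Theorem 4.12]{AHR20}}]\label{thm:luna}
Assume that $k$ is algebraically closed, and let $x\in X$ be a closed point. There are an affine $G_x$-scheme $\spec A$ and an \'etale neighborhood $\spec A^{G_x}\to X$ of $x$ over which $\pi$ becomes $[\spec A/G_x]\to\spec A^{G_x}$.
\end{theorem}

\begin{lemma}\label{lem:generate}
Let $L_1,\dots,L_n$ be line bundles on $\cX$.
\begin{enumerate}
\item If they generate at $\cG_x$, then they generate over an open neighborhood of $x$.
\item If they generate everywhere, then $\cX$ is a torus quotient.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the kernel of the homomorphism from the inertia of $\cX$ to $\Gm^n$. By semicontinuity, the locus $\cZ\subseteq\cX$ where its fibers have positive dimension is closed. It misses $\cG_x$, hence all of $\cX_x$. So $X\smallsetminus\pi(\cZ)$ is the required neighborhood.

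(2) Let $\cY\to\cX$ be the associated $\Gm^n$-torsor. The stack $\cY$ has finite stabilizers, so it is DM. It has a good moduli space $Y$ which is affine over $X$, hence separated. By Theorem~\ref{thm:luna}, \'etale locally on $Y_{\overline k}$ the stack $\cY_{\overline k}$ is the quotient of an affine scheme by a finite group. So $\cY\to Y$ is separated, and therefore so is $\cY$.
\end{proof}

\subsection{Local step: lifting the weight spaces}

\begin{theorem}\label{thm:local}
Let $x\in X$. If $\cX_x\to\spec\kappa(x)$ is effective, then $x$ has a Nisnevich neighborhood $X'$ such that $\cX_{X'}$ is a torus quotient.
\end{theorem}

\begin{proof}
Let $B$ be the henselian local ring of $X$ at $x$, so that $\spec B$ is the limit of the Nisnevich neighborhoods of $x$. Then $\cG:=\cG_x$ is a closed substack of $\cX_B$.

\underline{A faithful bundle.} By Theorem~\ref{thm:luna}, the stack $\cX$ has a faithful vector bundle over some \'etale cover of $X_{\overline k}$. These data are defined over a finite extension of $k$, so the same holds over an \'etale cover of $X$. As $B$ is henselian, we obtain a finite \'etale local extension $B\subseteq B'$ and a faithful vector bundle $E'$ on $\cX_{B'}$. Its pushforward $E$ to $\cX_B$ is a vector bundle. It is faithful, because $E'$ is a direct summand of $E_{B'}$.

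\underline{Weight spaces.} The gerbe $\cG\to\spec\kappa(x)$ is effective. Indeed, $\cP\to\cT$ is faithfully flat, so a morphism $\cT\to\cX_x$ factors through the closed substack $\cG$ as soon as its restriction to $\cP$ does. By Proposition~\ref{prop:gerbe}, the identity component of the inertia of $\cG$ is $\Gm^r\times\cG$. Its action on $E|_\cG$ gives a decomposition
\[E|_\cG=\bigoplus_{\chi\in\Sigma}E_\chi\]
into nonzero weight subbundles. Since $E$ is faithful, the finite set $\Sigma$ spans $\bZ^r$. The line bundle $\det E_\chi$ has weight $\operatorname{rk}(E_\chi)\cdot\chi$. These weights span a subgroup of finite index, so the line bundles $\det E_\chi$ generate on $\cG$.

\underline{Lifting.} Since $\pi_*$ is exact and preserves coherence, $\End(E)$ is a finite $B$-algebra which surjects onto $\End(E|_\cG)$. Lift the projector $e_\chi$ onto $E_\chi$ to an element $b\in\End(E)$. The commutative ring $B[b]$ is finite over the henselian ring $B$, so it is a finite product of local rings. Idempotents of any quotient of such a ring lift. Hence $e_\chi$ lifts to an idempotent endomorphism of $E$, whose image is a vector bundle on $\cX_B$ extending $E_\chi$.

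The determinants of these bundles are defined over a Nisnevich neighborhood $(X',x')$ of $x$, and they generate at $\cG_{x'}=\cG$. By Lemma~\ref{lem:generate}, after shrinking $X'$ the stack $\cX_{X'}$ is a torus quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (3) implies (1) by Theorem~\ref{thm:easy}. It implies (2) because $\cX_x$ is the fiber of $\cX_{X'}$ over $x'$. Conversely, each of (1) and (2) implies that $\cX_x\to\spec\kappa(x)$ is effective for every $x$. For (1) this is immediate from the definition, and for (2) it is Theorem~\ref{thm:easy}. Then (3) follows from Theorem~\ref{thm:local}.
\end{proof}

\subsection{Global step: smooth stacks}
Together with Theorem~\ref{thm:easy}, the next result proves Theorem~\ref{thm:intro global}.

\begin{theorem}\label{thm:global}
Assume that $\cX$ is smooth and that $\pi$ is effective. Then there is a largest open subspace $U\subseteq X$ such that $\cX_U$ is a torus quotient, and its complement has codimension at least $2$. If $\dim G_x$ is locally constant on $X$, then $U=X$.
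\end{theorem}

\begin{proof}
As $X$ is normal, we may assume that it is integral, with generic point $\eta$ and function field $K$. Given generating sets over two open subspaces of $X$, extend all their members to $\cX$; together they generate over the union. By Lemma~\ref{lem:generate} and noetherianity, a largest $U$ exists. By Theorem~\ref{thm:main}, the generic fiber $\cX_K$ has a generating set. It spreads out, so $\eta\in U$.

\underline{Points of codimension one.} Such a point $x$ has an open neighborhood which is a scheme \cite[Tag 0ADD]{Stacks}, and $R=\cO_{X,x}$ is a DVR. Choose a Nisnevich neighborhood $(X',x')$ with generating line bundles $L_1,\dots,L_n$ on $\cX_{X'}$. Let $R_1=\cO_{X',x'}$, with fraction field $K_1\subseteq\overline K$.

The group $G_\eta^0$ is a torus by Proposition~\ref{prop:gerbe}, and $G_\eta/G_\eta^0$ is finite. So the characters of a generating set on $\cX_K$ span a subgroup of finite index in $\Hom(G_\eta,\Gm)$. Hence there are $m>0$ and line bundles $M_i$ on $\cX_K$ such that the line bundles $N_i=L_i^{\otimes m}\otimes M_i^{-1}$ on $\cX_{K_1}$ have trivial character at the closed point. The restriction of $N_i$ to the gerbe $(\cG_\eta)_{K_1}$ then descends to $\spec K_1$, so it is trivial. A trivializing section lifts to $\cX_{K_1}$ by exactness of $\pi_*$. The zero locus of the lift misses the unique closed point, so it is empty. Thus $L_i^{\otimes m}\cong M_i$ on $\cX_{K_1}$.

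By Theorem~\ref{thm:rydh} applied to $\cX_{R_1}\to\cX_R$, the bundles $L_i^{\otimes m}$ and $M_i$ glue to line bundles on $\cX_R$, which generate at $\cG_x$. Spreading them out and applying Lemma~\ref{lem:generate}, we get $x\in U$.

\underline{Constant dimension.} Assume that $\dim G_x$ is constant, and extend a generating set from $\cX_U$ to $\cX$. We claim that it generates everywhere. This can be checked over $\overline k$, at the closed orbits of a chart $[\spec A/G]$ from Theorem~\ref{thm:luna}. The stabilizers of these orbits have dimension $\dim G$, so the orbits lie in the fixed locus $Z$ of the torus $G^0$. In particular $Z\to\spec A^G$ is surjective.

The weights of $G^0$ on a line bundle are locally constant along $Z$. So $Z$ is the disjoint union of two closed $G$-stable subsets: the locus $Z_1$ where our bundles generate, and the locus $Z_2$ where they do not. Their images in $\spec A^G$ are closed and disjoint, and they cover. Hence the image of $Z_2$ is open. It misses the dense preimage of $U$, so $Z_2$ is empty. By Lemma~\ref{lem:generate}, $U=X$.
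\end{proof}

\begin{thebibliography}{ACMUW16}

\bibitem[ACMUW16]{ACMUW}
D.~Abramovich, Q.~Chen, S.~Marcus, M.~Ulirsch and J.~Wise, \emph{Skeletons and fans of logarithmic structures}, in Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016. arXiv:1503.04343.

\bibitem[Alp13]{Alp}
J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier (Grenoble) \textbf{63} (2013), 2349--2402.

\bibitem[AHR19]{AHR}
J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[AHR20]{AHR20}
J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem[DI23]{DI}
A.~Di Lorenzo and G.~Inchiostro, \emph{Effective morphisms and quotient stacks}, arXiv:2303.10751. Numbering refers to the revised arXiv version.

\bibitem[EHKV01]{EHKV}
D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001), 761--777.

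\bibitem[Lie08]{Lie}
M.~Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. \textbf{144} (2008), 1--31.

\bibitem[Ryd11]{Ryd}
D.~Rydh, \emph{\'Etale d\'evissage, descent and pushouts of stacks}, J. Algebra \textbf{331} (2011), 194--223.

\bibitem[SGA3]{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes II}, Lecture Notes in Math. 152, Springer, 1970.

\bibitem[Sta]{Stacks}
The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}
\end{document}
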